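\documentclass{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\K}{\mathrm{K}}

\begin{document}

\title[Prescribing $\Z$-stability for tensor products]{Prescribing $\Z$-stability for tensor products \\ of simple C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a sequence of simple nuclear C$^*$-algebras, which of its finite tensor products can absorb the Jiang--Su algebra $\Z$? We show that the only constraint is the obvious one: a product with a $\Z$-stable subproduct is $\Z$-stable. Every pattern obeying this rule occurs among simple unital AH algebras with unique trace. In particular, there are two such algebras, neither of which has a $\Z$-stable tensor power, whose tensor product is $\Z$-stable. We also determine the possible growth ranks of tensor products and direct sums. The proof rests on a local-to-global principle for a class of Villadsen algebras twisted by torsion line bundles: a tensor product of these is $\Z$-stable if and only if it has slow dimension growth at each prime separately.
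\end{abstract}

\maketitle

\section{Introduction}

Absorption of the Jiang--Su algebra $\Z$ (\cite{JS}) is the regularity hypothesis under which simple nuclear C$^*$-algebras are classified. It is not automatic. Villadsen showed that Chern class obstructions over spaces of large dimension can survive in a simple inductive limit (\cite{V1}, \cite{V2}), and his approximately homogeneous (AH) algebras fail to be $\Z$-stable.

Tensor products tend to repair this failure, because matrix sizes multiply while dimensions only add. Toms measured the effect by the \emph{growth rank} $\gr(A)$, the least $n\geq1$ for which $A^{\otimes n}$ is $\Z$-stable. He proved that every value in $\{1,2,\ldots,\infty\}$ is attained by a simple AH algebra (\cite{T}). Robert and R{\o}rdam found a sequence of simple AH algebras whose infinite tensor product is not $\Z$-stable (\cite[Theorem 7.17]{RR}). In the positive direction, Niu proved that simple unital AH algebras with diagonal maps have growth rank at most two (\cite{N}). Recently Fu showed that a tensor product of two simple, separable, nuclear, non-elementary algebras is $\Z$-stable as soon as one factor has stable rank one (\cite{F}).

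Toms's theorem says exactly what can happen for the powers of one algebra. We consider the corresponding range problem for several algebras. Let $A_1,A_2,\ldots$ be simple, unital, separable and nuclear. For a finitely supported sequence $m=(m_i)$ of non-negative integers put $A^m=\bigotimes_i A_i^{\otimes m_i}$, with $A^0=\mathbb{C}$. Which sets occur as
\[
\Delta=\{m : A^m \text{ is not $\Z$-stable}\}\,?
\]
Such a set contains $0$, and it is \emph{hereditary}: if $m\in\Delta$ and $m'\leq m$ coordinatewise, then $m'\in\Delta$. This gives Toms's inequalities
\begin{equation}\label{ineq}
\gr(A\otimes B)\leq\min\{\gr(A),\gr(B)\},\qquad \gr(A\oplus B)\leq\gr(A)+\gr(B).
\end{equation}
As far as we know, the range problem has remained open even for two algebras.

Counting dimensions suggests further constraints. If the spaces defining $A$ and $B$ have dimension at least the square of the matrix size, then those defining $A\otimes B$ have dimension at least the matrix size. One might therefore expect $A\otimes B$ to be irregular whenever $A\otimes A$ and $B\otimes B$ are.

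We prove that there are no further constraints: \emph{every hereditary set containing $0$ occurs} (Theorem \ref{range}). Two algebras of infinite growth rank can thus have a $\Z$-stable product, and two algebras with $\Z$-stable squares can have a product which is not $\Z$-stable. The relation ``$A\otimes B$ is $\Z$-stable'' contains every countable graph. It follows that no semialgebraic condition on finitely many numerical invariants of the factors can decide it.

The reason is arithmetic. We run Villadsen's second construction with line bundles of finite order, so that the obstruction to comparison splits into one obstruction for each prime. The obstruction at $p$ disappears if the $p$-primary part of the base space becomes small relative to the matrix size. This may happen at different stages for different primes, and the base space itself need never be small. A product of complexes belonging to distinct primes has the homology of their wedge, and this allows us to assemble the solutions found at the individual primes. The outcome is an exact criterion for $\Z$-stability (Theorem \ref{crit}).

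The inductive systems and the Euler class obstruction are adapted from \cite{V2}, and their use in tensor products from \cite{T}. Cancellation between different primes is an old theme in topology. It underlies Pontryagin's surfaces, whose product has unexpectedly small dimension (\cite{P}), and the failure of Borsuk--Ulam theorems for groups whose order is not a prime power (\cite{B}). The new ingredient here is its use to prove $\Z$-stability for systems of arbitrarily fast dimension growth.

Section 2 collects background, and Section 3 defines the algebras and states the two main theorems. Sections 4 and 5 prove the criterion. Section 6 solves the range problem, and Section 7 contains examples and consequences.

\section{Preliminaries and notation}

\subsection{Regularity properties}
Let $B$ be a simple, separable, unital, nuclear C$^*$-algebra with a tracial state. We write $\precsim$ for Cuntz subequivalence, which on projections is Murray--von Neumann subequivalence.

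The algebra $B$ has \emph{strict comparison} if $a\precsim b$ whenever $a,b$ are positive matrices over $B$ with $\lim_n\tau(a^{1/n})<\lim_n\tau(b^{1/n})$ for all tracial states $\tau$. The group $\K_0(B)$ is \emph{weakly unperforated} if $x$ is positive whenever $Nx$ is positive and non-zero for some $N\geq1$. We say that $B$ has \emph{bounded dimension growth} if it has an AH decomposition over spaces of uniformly bounded dimension. For decomposition rank see \cite{KW}.

Following Lin (\cite{L1}), $B$ has \emph{tracial rank zero} if the following holds. For every finite set $\mathcal{F}\subseteq B$, every $\epsilon>0$ and every non-zero $c\in B_+$, there is a finite-dimensional subalgebra $C\subseteq B$ with unit $P$ such that
\[
\|Px-xP\|<\epsilon,\qquad \operatorname{dist}(PxP,C)<\epsilon\qquad(x\in\mathcal{F}),
\]
and $1-P$ is equivalent to a projection in $\overline{cBc}$.

\subsection{Projections and vector bundles}
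Vector bundles are complex, and $\boxtimes$ denotes the external tensor product. We often omit pullbacks along coordinate projections. An \emph{embedding} is a fibrewise injective bundle map, and $e(E)$ is the top Chern class of $E$, with $e(0)=1$.

Let $V$ be a non-zero bundle over a finite connected complex $X$. Taking ranges identifies equivalence classes of projections in matrix algebras over $\Gamma(\operatorname{End}V)$ with isomorphism classes of bundles over $X$. Subequivalence corresponds to the existence of an embedding.

Embeddings $E\to F$ are the sections of a fibre bundle $\operatorname{Emb}(E,F)$ over $X$. Its fibre is homotopy equivalent to a complex Stiefel manifold, and is $2(\rank F-\rank E)$-connected. Extending over one cell at a time gives the following standard fact.

\begin{lem}\label{ext}
If $\dim X\leq 2(\rank F-\rank E)$, then every embedding of $E$ in $F$ over a subcomplex of $X$, possibly empty, extends over $X$.
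\end{lem}

\subsection{Projective spaces and lens complexes}
The letter $p$ always denotes a prime, and $q$ denotes a prime or $0$. For an integer $h\geq0$ let $Y(0,h)=\mathbb{C}\mathrm{P}^h$, and let $\lambda(0,h)$ be its tautological line bundle. Give the infinite lens space $S^\infty/(\mathbb{Z}/p)$ its usual structure with one cell in each dimension. Let $Y(p,h)$ be the $2h$-skeleton, and let $\lambda(p,h)$ be the line bundle on it associated with a faithful character of $\mathbb{Z}/p$.

Each $Y(q,h)$ is a connected complex of dimension $2h$, based at its only $0$-cell. It is a point when $h=0$. We need two further properties.
\begin{enumerate}
\item[(Y1)] The reduced integral homology of $Y(p,h)$ is a finite $p$-group.
\item[(Y2)] If $q\in\{0,p\}$ and $x$ is the mod $p$ reduction of $c_1(\lambda(q,h))$, then $x^g\neq0$ in $H^{2g}(Y(q,h);\mathbb{F}_p)$ for $0\leq g\leq h$.
\end{enumerate}
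Indeed, the cellular differentials of $Y(p,h)$ are $0$ in odd degrees and $p$ in positive even degrees, and the top degree is even. This gives (Y1). It also shows that mod $p$ cohomology agrees with that of the infinite lens space through degree $2h$, which gives (Y2); see \cite[Examples 2.43 and 3.41]{H}.

\section{Lens algebras and the main results}

\subsection{Lens algebras}
The construction depends on two kinds of numerical data:
\begin{itemize}
\item integers $k(n)\geq2$, for $n\geq1$, with $k(n)\to\infty$;
\item integers $h_q(n)\geq0$, called \emph{heights}, with $h_q(n+1)\geq2h_q(n)$, and such that for each $n$ only finitely many $h_q(n)$ are non-zero.
\end{itemize}
Put $r(n)=k(1)\cdots k(n)$, $r(0)=1$ and $h_q(0)=0$. Let $X_0$ be a point and set
\[
X_n=X_{n-1}\times\prod_q Y(q,h_q(n)),\qquad L_n=\bigotimes_q\lambda(q,h_q(n)).
\]
Thus $X_n$ is a finite connected complex and $L_n$ is a line bundle over it.

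For each $n\geq 0$ choose a list $S_n$ of $k(n+1)-1$ points of $X_n$, repetitions allowed, subject to the following condition.
\begin{enumerate}
\item[(D)] For every $l$ and every non-empty open $U\subseteq X_l$, there is $n\geq l$ such that some point of $S_n$ projects into $U$.
\end{enumerate}
Such lists exist, since it suffices to treat countably many pairs $(l,U)$. Starting from $V_0=\mathbb{C}$, define bundles $V_n$ of rank $r(n)$ over $X_n$ by
\[
V_{n+1}=\pi^*V_n\oplus\bigoplus_{z\in S_n}(V_n)_z\otimes L_{n+1},
\]
where $\pi:X_{n+1}\to X_n$ is the projection. Define injective unital $*$-homomorphisms
\[
\phi_n:\Gamma(\operatorname{End}V_n)\to\Gamma(\operatorname{End}V_{n+1}),\qquad
\phi_n(a)=\pi^*a\oplus\bigoplus_{z\in S_n}a(z)\otimes1 .
\]

\begin{dfn}
The limit of such a system is called a \emph{lens algebra}.
\end{dfn}

When $h_p\equiv0$ for every prime, this is essentially the construction of \cite{V2}.

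\subsection{Tensor products}
Let $B=A^{(1)}\otimes\cdots\otimes A^{(M)}$ be a product of $M\geq1$ lens algebras, not necessarily distinct. Their data carry a superscript $(j)$. For $\n=(n_1,\ldots,n_M)$ put
\[
X_\n=\prod_jX^{(j)}_{n_j},\quad V_\n=\mathop{\boxtimes}_jV^{(j)}_{n_j},\quad S_\n=\prod_jS^{(j)}_{n_j},\quad r(\n)=\prod_jr^{(j)}(n_j).
\]
Then $B$ is the closed union of the algebras $B_\n=\Gamma(\operatorname{End}V_\n)$. We order the indices coordinatewise, write $\delta_j$ for the $j$th unit vector and $\one=(1,\ldots,1)$, and let $\n\to\infty$ mean $\min_jn_j\to\infty$.

The bundle $V_{\n+\one}$ has a summand
\[
\bigoplus_{z\in S_\n}(V_\n)_z\otimes\Big(\mathop{\boxtimes}_jL^{(j)}_{n_j+1}\Big),
\]
on which $x\in B_\n$ acts as $\bigoplus_zx(z)\otimes1$. Let $P_\n\in B_{\n+\one}$ be the projection onto it. Then $P_\n$ commutes with $B_\n$, the algebra $P_\n B_\n$ is finite-dimensional, and
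\begin{equation}\label{big}
\frac{\rank P_\n}{r(\n+\one)}=\prod_j\Big(1-\frac1{k^{(j)}(n_j+1)}\Big)\longrightarrow1\qquad(\n\to\infty).
\end{equation}

\begin{lem}\label{basic}
For every non-zero $x\in B_\n$ there is $\n'\geq\n$ with $P_{\n'}x\neq0$. The algebra $B$ is a simple, unital, infinite-dimensional AH algebra with a unique tracial state $\tau$. For a projection $f$ over $B_\n$ we have $\tau(f)=\rank f/r(\n)$.
\end{lem}

\begin{proof}
Apply (D) in each factor to find $\n'\geq\n$ and $z\in S_{\n'}$ lying over a point where $x$ is non-zero. The image of $x$ in $B_{\n'}$ has the pullback of $x$ as a direct summand, so it is non-zero at $z$. Hence $P_{\n'}x$ is non-zero at every point of $X_{\n'+\one}$, and $x$ is full in $B_{\n'+\one}$. This proves the first assertion and simplicity. The dimension is infinite because $r(\n)\to\infty$.

Every tracial state on $B_\n$ is an average of normalised fibre traces. This gives the formula for $\tau(f)$, and tracial states on $B$ exist by compactness. For $x\in B_\n$ the fibre trace of $P_\n x$ is constant. Two tracial states of $B$ therefore differ at $x$ by at most $2\|x\|(1-\rank P_\n/r(\n+\one))$. We may increase $\n$ at will, so they agree by \eqref{big}.
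\end{proof}

Let $X_\n[q]$ be the product of those factors of $X_\n$ which have the form $Y(q,h)$. Then $X_\n=\prod_qX_\n[q]$. Using base points, we regard subproducts as subcomplexes. For a prime $p$ put
\begin{gather*}
X_\n\{p\}=X_\n[0]\times X_\n[p],\\
H_p(\n)=\max\{h^{(j)}_q(n_j):1\leq j\leq M,\ q\in\{0,p\}\}.
\end{gather*}
Since heights at least double at each step, we have
\begin{equation}\label{dim}
2H_p(\n)\leq\dim X_\n\{p\}\leq8M\,H_p(\n).
\end{equation}

\begin{dfn}
The system defining $B$ has \emph{slow dimension growth at $p$} if
\[
\liminf_{\n\to\infty}\frac{\dim X_\n\{p\}}{r(\n)}=0,
\]
or equivalently, by \eqref{dim}, if $\liminf_{\n\to\infty}H_p(\n)/r(\n)=0$.
\end{dfn}

\subsection{The main theorems}

\begin{thm}\label{crit}
For a finite tensor product $B$ of lens algebras, the following are equivalent:
\begin{enumerate}
\item[(i)] $B$ has tracial rank zero;
\item[(ii)] $B$ has bounded dimension growth;
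\item[(iii)] $B$ has finite decomposition rank;
\item[(iv)] $B$ is $\Z$-stable;
\item[(v)] $B$ has strict comparison;
\item[(vi)] $\K_0(B)$ is weakly unperforated;
\item[(vii)] the system defining $B$ has slow dimension growth at every prime.
\end{enumerate}
\end{thm}

\begin{thm}\label{range}
Let $\Delta$ be a hereditary set of finitely supported sequences of non-negative integers, with $0\in\Delta$. There are simple, unital, infinite-dimensional AH algebras $A_1,A_2,\ldots$, each with a unique tracial state, such that
\[
\bigotimes_iA_i^{\otimes m_i}\ \text{ is $\Z$-stable}\quad\Longleftrightarrow\quad m\notin\Delta .
\]
These products have tracial rank zero for $m\notin\Delta$, and their $\K_0$-groups fail to be weakly unperforated for $m\in\Delta\setminus\{0\}$.
\end{thm}

The chain (i)$\Rightarrow$(ii)$\Rightarrow\cdots\Rightarrow$(vi) in Theorem \ref{crit} consists of known results, which apply by Lemma \ref{basic}.
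\begin{itemize}
\item A simple, separable, unital, nuclear algebra of tracial rank zero which satisfies the UCT is an AH algebra over spaces of dimension at most three. This is Lin's classification theorem (\cite{L2}) combined with the range result of \cite{EG}.
\item Bounded dimension growth implies finite decomposition rank (\cite{KW}).
\item A simple, separable, unital, infinite-dimensional algebra of finite decomposition rank is $\Z$-stable (\cite{W}).
\item A simple, unital, exact, $\Z$-stable algebra with a tracial state has strict comparison (\cite[Corollary 4.6]{R}).
\end{itemize}
Finally, if $N([f]-[f'])$ is positive and non-zero, then $\tau(f')<\tau(f)$, so (v) implies (vi). It remains to prove (vi)$\Rightarrow$(vii) and (vii)$\Rightarrow$(i).

\begin{rems}
$\bullet$ Condition (vii) allows a different sequence of indices $\n$ for each prime. It can hold although $\dim X_\n/r(\n)^N\to\infty$ for every $N$; see Example \ref{primes}. The decomposition in (ii) is then far from the given one.

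\smallskip\noindent
$\bullet$ Theorem \ref{range} needs more than one prime. Suppose that $A\otimes A$ and $A'\otimes A'$ both fail to have slow dimension growth at the same $p$. Taking equal indices in the two factors gives $H_p(n)\geq\epsilon r(n)^2$ and $H'_p(n')\geq\epsilon r'(n')^2$ for some $\epsilon>0$ and all large $n,n'$. The larger of these heights is at least $\epsilon r(n)r'(n')$, so $A\otimes A'$ fails at $p$ too. In particular, lens algebras built from projective spaces alone obey the constraint suggested in the introduction.
\end{rems}

\section{The obstruction at a single prime}

We keep the notation of Section 3. In this section we show that a failure of slow dimension growth at one prime produces perforation in $\K_0(B)$.

\subsection{The connecting maps on bundles}
Let $\n'=\n+\delta_j$, and let $\pi:X_{\n'}\to X_\n$ be the projection. Let $\beta:X_{\n'}\to X_\n$ be $\pi$ followed by the map which replaces the $X^{(j)}_{n_j}$-coordinate by the base point. For a bundle $E$ over $X_\n$ put
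\begin{equation}\label{Phi}
\Phi_j(E)=\pi^*E\oplus\big(\beta^*E\otimes L^{(j)}_{n_j+1}\big)^{\oplus(k^{(j)}(n_j+1)-1)} .
\end{equation}
If $E$ is the range of a projection over $B_\n$, then $\Phi_j(E)$ is isomorphic to the range of its image over $B_{\n'}$. Indeed, that range is given by the same formula with the points of $S^{(j)}_{n_j}$ in place of the base point, and $X^{(j)}_{n_j}$ is path connected.

For general $\n'\geq\n$ we write $E_{\n'}$ for the result of applying the operations $\Phi_j$ along an increasing path from $\n$ to $\n'$. Its isomorphism class does not depend on the path, and
\begin{equation}\label{rank}
\rank E_{\n'}=\frac{r(\n')}{r(\n)}\rank E .
\end{equation}

\subsection{A non-vanishing Euler class}

\begin{prop}\label{obstr}
If the system defining $B$ does not have slow dimension growth at some prime $p$, then $\K_0(B)$ is not weakly unperforated.
\end{prop}

\begin{proof}
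There are $\epsilon>0$ and an index $\nu$ such that $H_p(\n)\geq\epsilon r(\n)$ for all $\n\geq\nu$. After increasing $\nu$, we may assume that $\nu\geq\one$ and $r(\nu)\geq2/\epsilon$. Over $X_\nu$, let $E$ be the trivial line bundle and let
\[
F=\Big(\mathop{\boxtimes}_jL^{(j)}_{\nu_j}\Big)^{\oplus2}.
\]
By \eqref{rank},
\begin{equation}\label{room}
\rank F_\n=2r(\n)/r(\nu)\leq H_p(\n)\qquad(\n\geq\nu).
\end{equation}

We claim that $e(F_\n)$ restricts to a non-zero class in $H^*(X_\n\{p\};\mathbb{F}_p)$ for every $\n\geq\nu$. The proof is by induction on $\sum_jn_j$. By \eqref{room} there are $j$ and $q\in\{0,p\}$ such that $h:=h^{(j)}_q(n_j)\geq\rank F_\n$. We can write
\[
F_\n\cong F'\oplus\big(G_0\otimes L^{(j)}_{n_j}\big),
\]
with $F'$ and $G_0$ pulled back from $X_{\n-\delta_j}$. If $n_j>\nu_j$, this is \eqref{Phi}, with $F'=F_{\n-\delta_j}$. If $n_j=\nu_j$, it holds with $F'=0$, because $L^{(j)}_{\nu_j}$ is a tensor factor of $F$ and remains one under the operations $\Phi_i$ for $i\neq j$. The latter case includes the start of the induction.

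Split off the factor $Y=Y(q,h)$ belonging to the $n_j$th stage of $A^{(j)}$, so that $X_\n\{p\}=X'\times Y$. Over this space,
\[
F_\n\cong F'\oplus(G\boxtimes\lambda(q,h))
\]
for a bundle $G$ over $X'$ of some rank $g\leq h$. The space $X'$ is the product of $X_{\n-\delta_j}\{p\}$ with one further factor. Hence $e(F')\neq0$ in $H^*(X';\mathbb{F}_p)$, either by induction or because $F'=0$. With $x$ as in (Y2), we have
\[
e(F_\n)=\sum_{i=0}^g e(F')c_i(G)\otimes x^{g-i}
\quad\text{in}\quad H^*(X';\mathbb{F}_p)\otimes H^*(Y;\mathbb{F}_p).
\]
The component in $H^*(X';\mathbb{F}_p)\otimes H^{2g}(Y;\mathbb{F}_p)$ is $e(F')\otimes x^g$, which is non-zero by (Y2). This proves the claim.

Now let $y=[F]-[E]\in\K_0(B)$. If $N\geq1$ and $2N\geq\dim X_\nu$, then $Ny$ is positive by Lemma \ref{ext}, and it is non-zero since $\tau(y)>0$. Suppose that $y$ is positive. Then there are $\n\geq\nu$ and a bundle $W$ over $X_\n$ with $[F_\n]=[E_\n]+[W]$ in $\K^0(X_\n)$. By \eqref{Phi}, $E_\n$ has a trivial line bundle as a summand. Thus $F_\n$ has the same total Chern class as a bundle of rank $\rank F_\n-1$. This forces $e(F_\n)=0$, contrary to the claim.
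\end{proof}

Proposition \ref{obstr} is the implication (vi)$\Rightarrow$(vii) of Theorem \ref{crit}.

\section{Slow dimension growth at every prime implies tracial rank zero}

\subsection{A local-to-global principle}
The next lemma involves no restriction on dimensions.

\begin{lem}\label{glue}
Let $X=T_0\times T_1\times\cdots\times T_s$ be a product of finite connected complexes, based at $0$-cells. Suppose that for $i\geq1$ the reduced integral homology of $T_i$ is a finite $p_i$-group, where $p_1,\ldots,p_s$ are distinct primes. Let $E,F$ be bundles over $X$ with $\rank E<\rank F$. If an embedding of $E$ in $F$ over $T_0$ extends over each $T_0\times T_i$, then it extends over $X$.
\end{lem}

\begin{proof}
The subcomplexes $T_0\times T_i$ meet pairwise in $T_0$. The given extensions therefore combine to a section of $\operatorname{Emb}(E,F)$ over
\[
T=T_0\times(T_1\vee\cdots\vee T_s).
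\]
The cellular chain complex of the pair $(X,T)$ is
\[
C_*(T_0)\otimes\bigoplus_{\substack{I\subseteq\{1,\ldots,s\}\\ |I|\geq2}}\ \bigotimes_{i\in I}\widetilde C_*(T_i).
\]
Tensor products and Tor groups of finite abelian groups of coprime orders vanish. By the K\"unneth theorem this complex is acyclic, so $H^*(X,T;G)=0$ for every abelian group $G$.

The fibre $\Omega$ of $\operatorname{Emb}(E,F)$ is simply connected, since $\rank E<\rank F$. The structure group is a product of two complex general linear groups, hence connected, so the local coefficient systems $\pi_d(\Omega)$ over $X$ are trivial. The obstructions to extending the section lie in the groups $H^{d+1}(X,T;\pi_d(\Omega))$ (\cite[Part III]{S}), all of which vanish.
\end{proof}

\subsection{Comparison of projections}

\begin{prop}\label{comp}
Suppose that the system defining $B$ has slow dimension growth at every prime. If $f',f$ are projections over some $B_\n$ with $\tau(f')<\tau(f)$, then $f'\precsim f$ over $B$.
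\end{prop}

\begin{proof}
Let $E$ and $F$ be the ranges of $f'$ and $f$, so that $\rank E<\rank F$. By \eqref{rank}, the difference of their ranks at a stage $\n'\geq\n$ is at least $r(\n')/r(\n)$. So for each prime $p$ there are arbitrarily large $\n'$ with
\begin{equation}\label{good}
\dim X_{\n'}\{p\}\leq2(\rank F_{\n'}-\rank E_{\n'}).
\end{equation}

The maps $\pi$ and $\beta$ in \eqref{Phi} respect the subcomplexes $X_\bullet[0]$ and $X_\bullet\{p\}$. Formula \eqref{Phi} therefore also applies to bundles and embeddings defined only over these subcomplexes, and it commutes with restriction. In particular, \emph{an embedding over one of these subcomplexes can be carried forward to all later stages}. We do this along a single increasing path, which we construct as we go.

First choose $\n^0\geq\n$ satisfying \eqref{good} for $p=2$. Lemma \ref{ext} gives an embedding $\sigma_0$ of $E_{\n^0}$ in $F_{\n^0}$ over $X_{\n^0}[0]$. Let $p_1,\ldots,p_s$ be the finitely many primes for which $X_{\n^0}[p]$ is not a point. For every other prime $p$ we have $X_{\n^0}\{p\}=X_{\n^0}[0]$, and we put $\sigma_p=\sigma_0$.

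Now treat $i=1,\ldots,s$ in turn. Choose $\n^i\geq\n^{i-1}$ satisfying \eqref{good} for $p_i$, and carry all embeddings constructed so far forward to $\n^i$, keeping their names. By Lemma \ref{ext}, $\sigma_0$ extends to an embedding $\sigma_{p_i}$ over $X_{\n^i}\{p_i\}$.

At the last stage $\n^s$ we have, for \emph{every} prime $p$, an embedding $\sigma_p$ over $X_{\n^s}\{p\}$ which extends $\sigma_0$. This includes the primes whose factors first appeared after stage $\n^0$. By (Y1) and the K\"unneth theorem, the reduced homology of $X_{\n^s}[p]$ is a finite $p$-group. Lemma \ref{glue}, with $T_0=X_{\n^s}[0]$, now gives an embedding of $E_{\n^s}$ in $F_{\n^s}$ over all of $X_{\n^s}$. Hence $f'\precsim f$.
\end{proof}

\begin{prop}\label{taf}
If the system defining $B$ has slow dimension growth at every prime, then $B$ has tracial rank zero.
\end{prop}

\begin{proof}
Let $\mathcal{F}\subseteq B$ be finite, let $\epsilon>0$, and let $c\in B_+$ have norm one. Choose a positive $c'$ in some $B_\n$ with $\|c-c'\|<1/4$. Then $d=(c'-1/4)_+$ is non-zero and $d\precsim c$. By Lemma \ref{basic} there is $\n'\geq\n$ with $P_{\n'}d\neq0$. This positive element lies in the finite-dimensional algebra $P_{\n'}B_{\n'}$. Its support projection $f\in B_{\n'+\one}$ is non-zero and satisfies
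\[
f\precsim P_{\n'}d\leq d\precsim c .
\]
So $f$ is equivalent to a projection in $\overline{cBc}$.

Choose $\n''\geq\n'$ so large that every element of $\mathcal{F}$ is at distance less than $\epsilon/2$ from $B_{\n''}$ and, using \eqref{big}, that $\tau(1-P_{\n''})<\tau(f)$. Put $P=P_{\n''}$ and $C=PB_{\n''}$. Then $C$ is finite-dimensional with unit $P$, and $P$ commutes with $B_{\n''}$. This gives the two required estimates on $\mathcal{F}$. Finally, $1-P\precsim f$ by Proposition \ref{comp}.
\end{proof}

This proves (vii)$\Rightarrow$(i), and the proof of Theorem \ref{crit} is complete.

\section{Realising a hereditary set}

We assign one prime to each non-zero element $s$ of $\Delta$. Its heights will be large enough to obstruct the product $A^s$, but too small to obstruct $A^m$ unless $m\leq s$.

\begin{proof}[Proof of Theorem \ref{range}]
The set $\Delta$ is countable, so we can choose distinct primes $p(s)$ for $s\in\Delta\setminus\{0\}$. Fix a sequence $i(1),i(2),\ldots$ in which every positive integer occurs infinitely often. We define the data $k_i$, $h_{i,q}$ of lens algebras $A_i$ recursively, adding one stage to $A_{i(t)}$ at time $t$.

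Let $n_i(t)$ be the number of $u\leq t$ with $i(u)=i$. Let $R_i(t)=r_i(n_i(t))$ be the matrix size reached by $A_i$ at time $t$, so that $R_i(0)=1$. Put
\[
Q(t)=\prod_iR_i(t),\qquad R(t)^s=\prod_iR_i(t)^{s_i};
\]
all but finitely many factors equal one. At time $t\geq1$, with $i=i(t)$ and $n=n_i(t)$, first set
\begin{equation}\label{kdef}
k_i(n)=4^tQ(t-1)^t .
\end{equation}
This determines $R_i(t)$. Then set
\begin{equation}\label{hdef}
h_{i,p(s)}(n)=2^tR(t)^s\qquad\text{for all $s\in\Delta\setminus\{0\}$ with $p(s)\leq t$},
\end{equation}
and let all other heights $h_{i,q}(n)$ be zero. Since $R(t)^s$ is non-decreasing in $t$, these data meet the requirements of Section 3.1. By Lemma \ref{basic}, each $A_i$ is a simple, unital, infinite-dimensional AH algebra with unique trace.

The case $m=0$ of the theorem is trivial. Fix $m\neq0$ and write $A^m=A_{i_1}\otimes\cdots\otimes A_{i_M}$, where each $i$ occurs $m_i$ times among the $i_j$.

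\smallskip
\emph{Suppose that $m\in\Delta$}, and put $p=p(m)$. Given $\n\geq\one$, let $t_j$ be the time at which stage $n_j$ of $A_{i_j}$ was added, and let $t=\max_jt_j$. For all large $\n$ we have $t\geq p$. We also have $r_{i_j}(n_j)\leq R_{i_j}(t)$ for each $j$. Applying \eqref{hdef} to an index $j$ with $t_j=t$ gives
\[
H_p(\n)\geq R(t)^m\geq r(\n).
\]
So slow dimension growth fails at $p$. By Theorem \ref{crit}, $A^m$ is not $\Z$-stable and its $\K_0$-group is not weakly unperforated.

\smallskip
\emph{Suppose that $m\notin\Delta$}, and let $p$ be a prime. If $p$ is not of the form $p(s)$, then $H_p\equiv0$. Otherwise $p=p(s)$ with $s\in\Delta$. Since $\Delta$ is hereditary, $m\not\leq s$, so there is $i$ with $m_i\geq s_i+1$. Consider the infinitely many times $t$ with $i(t)=i$ and $t\geq\max_ls_l$, and put $\n(t)=(n_{i_1}(t),\ldots,n_{i_M}(t))$. Then
\[
r(\n(t))=R(t)^m\geq R_i(t)^{s_i+1}.
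\]
All heights entering $H_p(\n(t))$ were defined by time $t$, and $R_l(t)=R_l(t-1)$ for $l\neq i$. Therefore
\[
H_p(\n(t))\leq2^tR(t)^s\leq2^tR_i(t)^{s_i}Q(t-1)^t .
\]
By \eqref{kdef} we have $R_i(t)\geq4^tQ(t-1)^t$, so $H_p(\n(t))/r(\n(t))\leq2^{-t}$. Since $\n(t)\to\infty$, the dimension growth is slow at $p$. This holds for every prime, so Theorem \ref{crit} shows that $A^m$ is $\Z$-stable and has tracial rank zero.
\end{proof}

\section{Examples and growth ranks}

We begin with a family for which the data are particularly simple.

\begin{ex}\label{primes}
For a set $\Pi$ of primes, let $A_\Pi$ be a lens algebra with $k(n)=n+1$ and
\[
h_p(n)=r(n)^n\qquad(p\in\Pi,\ p\leq n),
\]
all other heights being zero. Then
\[
A_{\Pi_1}\otimes\cdots\otimes A_{\Pi_M}\ \text{ is $\Z$-stable}\quad\Longleftrightarrow\quad\Pi_1\cap\cdots\cap\Pi_M=\emptyset .
\]
Indeed, if $p$ lies in every $\Pi_j$, then considering the largest coordinate of $\n$ gives $H_p(\n)\geq r(\n)$ for all large $\n$. If $p\notin\Pi_j$, then $H_p(\n)$ does not depend on $n_j$, and increasing $n_j$ makes $H_p(\n)/r(\n)$ as small as we like.

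Thus $A_{\{2\}}$ and $A_{\{3\}}$ have infinite growth rank, while $A_{\{2\}}\otimes A_{\{3\}}$ is $\Z$-stable. For this product, $\dim X_\n\geq r(\n)^{\max(n_1,n_2)/2}$ for all large $\n$, so every cofinal subsystem has superpolynomial dimension growth.
\end{ex}

Theorem \ref{range} also shows exactly how much room there is in the inequalities \eqref{ineq}.

\begin{cor}
Let $a,b\in\{1,2,\ldots,\infty\}$, and let $A$ and $B$ range over the simple, unital, infinite-dimensional AH algebras with $\gr(A)=a$ and $\gr(B)=b$.
\begin{enumerate}
\item[(i)] The values of $\gr(A\otimes B)$ are exactly the $c$ with $1\leq c\leq\min\{a,b\}$.
\item[(ii)] If $a$ and $b$ are finite, the values of $\gr(A\oplus B)$ are exactly the integers $d$ with $\max\{a,b\}\leq d\leq a+b-1$.
\end{enumerate}
\end{cor}

\begin{proof}
The bound in (i) is in \eqref{ineq}. To attain $c$, apply Theorem \ref{range} in two variables to
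\[
\Delta=\{(i,0):i<a\}\cup\{(0,j):j<b\}\cup\{(i,j):i,j<c\}.
\]
For (ii), the algebra $(A\oplus B)^{\otimes n}$ is $\Z$-stable if and only if $A^{\otimes i}\otimes B^{\otimes j}$ is $\Z$-stable whenever $i+j=n$. This gives both bounds. The value $d$ is attained by taking
\[
\Delta=\{(i,j):i<a,\ j<b,\ i+j<d\}.\qedhere
\]
\end{proof}

Our last consequence limits the form that a general criterion for $\Z$-stability of tensor products can take.

\begin{cor}
Let $\mathcal{C}$ be the class of simple, unital, infinite-dimensional AH algebras with a unique tracial state.
\begin{enumerate}
\item[(i)] For every graph on the positive integers, loops allowed, there are non-$\Z$-stable algebras $A_i\in\mathcal{C}$ such that $A_i\otimes A_j$ is $\Z$-stable exactly when $i$ and $j$ are adjacent.
\item[(ii)] There do not exist $d\geq1$, a map $f:\mathcal{C}\to\mathbb{R}^d$ and a semialgebraic set $\Sigma\subseteq\mathbb{R}^d\times\mathbb{R}^d$ such that $A\otimes B$ is $\Z$-stable exactly when $(f(A),f(B))\in\Sigma$.
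\end{enumerate}
\end{cor}

\begin{proof}
For (i), let $\Delta$ consist of $0$, the unit vectors $\delta_i$, and the sums $\delta_i+\delta_j$ for which $i$ and $j$ are not adjacent.

Suppose that $f$ and $\Sigma$ are as in (ii), with $\Sigma$ described by the signs of $l$ polynomials. Fix $x_1,\ldots,x_N\in\mathbb{R}^d$. The set $\{i:(x_i,y)\in\Sigma\}$ is determined by the signs of $lN$ polynomials of bounded degree in $y\in\mathbb{R}^d$. By \cite{PR}, only $O(N^d)$ such sign patterns occur, with a constant depending only on $\Sigma$.

On the other hand, (i) provides $A_1,\ldots,A_N\in\mathcal{C}$ and, for each $I\subseteq\{1,\ldots,N\}$, an algebra $B_I\in\mathcal{C}$ such that $A_i\otimes B_I$ is $\Z$-stable exactly when $i\in I$. With $x_i=f(A_i)$, all $2^N$ subsets therefore occur. This is impossible for large $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} Bartsch, T.: {\it On the existence of Borsuk--Ulam theorems}, Topology {\bf 31} (1992), 533--543

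\bibitem{EG} Elliott, G.\ A.\ and Gong, G.: {\it On the classification of $C^*$-algebras of real rank zero, II}, Ann.\ of Math.\ (2) {\bf 144} (1996), 497--610

\bibitem{F} Fu, X.: {\it Stable rank one and Jiang--Su stability of tensor products}, arXiv preprint 2612.35685 (2026)

\bibitem{H} Hatcher, A.: Algebraic Topology, Cambridge University Press, Cambridge 2002

\bibitem{JS} Jiang, X.\ and Su, H.: {\it On a simple unital projectionless $C^*$-algebra}, Amer.\ J.\ Math.\ {\bf 121} (1999), 359--413

\bibitem{KW} Kirchberg, E.\ and Winter, W.: {\it Covering dimension and quasidiagonality}, Internat.\ J.\ Math.\ {\bf 15} (2004), 63--85

\bibitem{L1} Lin, H.: {\it The tracial topological rank of $C^*$-algebras}, Proc.\ London Math.\ Soc.\ (3) {\bf 83} (2001), 199--234

\bibitem{L2} Lin, H.: {\it Classification of simple $C^*$-algebras of tracial topological rank zero}, Duke Math.\ J.\ {\bf 125} (2004), 91--119

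\bibitem{N} Niu, Z.: {\it Mean dimension and AH-algebras with diagonal maps}, J.\ Funct.\ Anal.\ {\bf 266} (2014), 4938--4994

\bibitem{PR} Pollack, R.\ and Roy, M.-F.: {\it On the number of cells defined by a set of polynomials}, C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I Math.\ {\bf 316} (1993), 573--577

\bibitem{P} Pontryagin, L.: {\it Sur une hypoth\`ese fondamentale de la th\'eorie de la dimension}, C.\ R.\ Acad.\ Sci.\ Paris {\bf 190} (1930), 1105--1107

\bibitem{RR} Robert, L.\ and R{\o}rdam, M.: {\it Divisibility properties for $C^*$-algebras}, Proc.\ London Math.\ Soc.\ (3) {\bf 106} (2013), 1330--1370

\bibitem{R} R{\o}rdam, M.: {\it The stable and the real rank of $\mathcal{Z}$-absorbing $C^*$-algebras}, Internat.\ J.\ Math.\ {\bf 15} (2004), 1065--1084

\bibitem{S} Steenrod, N.: The Topology of Fibre Bundles, Princeton University Press, Princeton 1951

\bibitem{T} Toms, A.\ S.: {\it Dimension growth for $C^*$-algebras}, Adv.\ Math.\ {\bf 213} (2007), 820--848

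\bibitem{V1} Villadsen, J.: {\it Simple $C^*$-algebras with perforation}, J.\ Funct.\ Anal.\ {\bf 154} (1998), 110--116

\bibitem{V2} Villadsen, J.: {\it On the stable rank of simple $C^*$-algebras}, J.\ Amer.\ Math.\ Soc.\ {\bf 12} (1999), 1091--1102

\bibitem{W} Winter, W.: {\it Decomposition rank and $\mathcal{Z}$-stability}, Invent.\ Math.\ {\bf 179} (2010), 229--301

\end{thebibliography}

\end{document}
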